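# Second-Order Chiral Meson-Baryon Lagrangian and Pion-Nucleon Amplitude from Path Integral Hadronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hadronization of quark-diquark models is carried beyond leading chiral order. All seven couplings of the second-order pion-nucleon Lagrangian are expressed through the baryon kernel, which may contain axial-vector diquarks and non-local quark exchange. For the local model with scalar diquarks they are found in closed form and obey cutoff-independent sum rules. In this model the on-shell Goldberger-Treiman relation and the pion-nucleon amplitude are obtained to all orders in the momenta and the pion mass.

## 1 Introduction

At leading order, chiral symmetry fixes the interaction of pions and nucleons in terms of the nucleon mass $M$, the decay constant $F_\pi$ and the axial coupling $g_A$. Seven further constants $c_1,\dots,c_7$ appear at second order [1, 2]. They are usually taken from data [3] or estimated by resonance exchange [4].

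Path integral hadronization [5, 6] offers a way to compute such constants from quarks. Ebert and Jurke [7] derived the leading Lagrangian and the Goldberger-Treiman relation from a local model with scalar diquarks. Abu-Raddad et al. [8] supplied a gauge-invariant regularization, calculated $g_A$ and the electromagnetic form factors, and added the axial-vector diquark to the action. Later applications include baryon masses and sigma terms [9, 10].

For non-local interactions, the Goldberger-Treiman relation and its corrections have been studied with Faddeev equations [11–13]. These works concern matrix elements of a single current. The Weinberg-Tomozawa term has been recovered in quark models [14, 15], and $c_1$ has been estimated there [14]. We know of no derivation of the two-pion couplings $c_2,c_3,c_4$ from a covariant quark-diquark bound state. They require the response of the bound state in second order.

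We derive this response for a general kernel in Sec. 3 and evaluate it for the model of [7] in Sec. 4. In Sec. 5 the momentum expansion of the one- and two-pion amplitudes is summed. As in [7, 8], the hadron fields are treated at tree level.

## 2 Chiral Meson Lagrangian and Covariant Fields

We first collect the necessary facts about the bosonized Nambu–Jona-Lasinio model [16, 17],

$$
\mathcal L=\bar q(i\hat\partial-m_0)q+\frac G2\left[(\bar qq)^2+(\bar q\,i\gamma_5\vec\tau q)^2\right],\qquad \hat p\equiv\gamma^\mu p_\mu .
$$

It is coupled to the usual external fields $r_\mu$, $l_\mu$ and $\chi=2B_0(s+ip)$ [1]. Anomalous terms and the isoscalar part of $p$ are omitted. The collective field is written as $(m+\sigma')e^{-i\gamma_5\phi}$ with $\phi=\vec\tau\cdot\vec\phi$. It absorbs the isoscalar part of $s$, including $m_0$, and the isovector part of $p$.

The rotated quark $Q=e^{-i\gamma_5\phi/2}q$ has the inverse propagator

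$$
S^{-1}=i\hat D+\hat a\gamma_5-m-\sigma'-\frac{\tilde\chi_+}{4B_0}. \tag{1}
$$

Here $u=e^{i\phi/2}$, a tilde denotes the traceless part, and

$$
\begin{aligned}
D_\mu&=\partial_\mu+\tfrac12\left[u^\dagger(\partial_\mu-ir_\mu)u+u(\partial_\mu-il_\mu)u^\dagger\right],\\
u_\mu&\equiv2a_\mu=i\left[u^\dagger(\partial_\mu-ir_\mu)u-u(\partial_\mu-il_\mu)u^\dagger\right],\\
\chi_+&=u^\dagger\chi u^\dagger+u\chi^\dagger u,\qquad F^+_{\mu\nu}=u^\dagger F^R_{\mu\nu}u+uF^L_{\mu\nu}u^\dagger .
\end{aligned}
$$

The meson action comes from the gauge-invariantly regularized quark determinant. Define

$$
I(q^2)=-i\int\!\frac{d^4k}{(2\pi)^4}\frac1{(k^2-m^2)((k+q)^2-m^2)},\qquad f^2(q^2)=4N_cm^2I(q^2).
$$

For longitudinal $a_\mu$ the quadratic Lagrangian is ${\rm tr}(a_\mu f^2a^\mu)-mm_0\vec\phi^{\,2}/2G$. Hence the normalized pion field is $f_*\vec\phi$, where at $q^2=m_\pi^2$

$$
f_*^2=\frac{d(q^2f^2)}{dq^2},\qquad F_\pi=\frac{f^2}{f_*}. \tag{2}
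$$

At second order $\sigma'$ can no longer be frozen. Near the chiral limit it has mass $2m$ and enters the Lagrangian as

$$
-2F^2\sigma'^2+\frac{F^2\sigma'}{4m}\left({\rm tr}\chi_++\eta\,{\rm tr}\,u_\mu u^\mu\right),\qquad F^2=f^2(0),\quad \eta=\frac{d\ln F^2}{d\ln m}.
$$

Since $I(0)$ decreases with $m$, one has $\eta\le2$. The field equation gives

$$
\sigma'=\frac1{16m}\left({\rm tr}\chi_++\eta\,{\rm tr}\,u_\mu u^\mu\right). \tag{3}
$$

## 3 Hadronization with a General Quark-Diquark Interaction

Let $\mathcal D$ collect the scalar and axial-vector diquarks, with propagator $\Delta$, and consider an interaction $(\bar Q\mathcal D^\dagger)H(\mathcal DQ)$. The kernel $H$ may be a contact term or the quark exchange of [5, 6].

A Gaussian integral over a colour singlet field $B$, which is bilocal if $H$ is non-local, replaces the interaction by $-\bar BH^{-1}B-\bar Q\mathcal D^\dagger B-\bar B\mathcal DQ$. After integration over quarks and diquarks, the action bilinear in the baryon field is $\bar BKB$ with

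$$
K=-H^{-1}-iN_c\,\Delta\otimes S . \tag{4}
$$

We assume two properties of the regularized kernel.

1. It is built from the covariant quantities in (1) and respects Lorentz invariance, $C$, $P$, $T$ and the local vector symmetry.
2. The nucleon is an isolated bound state. Near $p^2=M^2$ it gives the only singularity of the free $K^{-1}$, a simple pole with $J^P=\frac12^+$ and isospin $\frac12$, and $K$ can be expanded there in the fields and their momenta.

Choose a local covariant component $N$ of $B$ that overlaps with the nucleon, and expand its inverse propagator about the mass shell. Interaction terms with a factor $i\hat D-M$ can be removed order by order through covariant redefinitions of $N$. By the classification in [1, 2], the remainder through second order is

$$
\begin{aligned}
\mathcal L^{MB}={}&\bar N\Big\{i\hat D-M+g_A\hat a\gamma_5+c_1{\rm tr}\chi_++\frac{c_3}2{\rm tr}\,u_\mu u^\mu+\frac{ic_4}4\sigma^{\mu\nu}[u_\mu,u_\nu]+c_5\tilde\chi_+\\
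&+\frac{\sigma^{\mu\nu}}{8M}\left(c_6F^+_{\mu\nu}+c_7{\rm tr}F^+_{\mu\nu}\right)\Big\}N
-\frac{c_2}{4M^2}{\rm tr}(u_\mu u_\nu)\left(\bar ND^\mu D^\nu N+{\rm h.c.}\right).
\end{aligned}\tag{5}
$$

These steps do not move the nucleon pole in a constant background. We can therefore find the couplings by comparing the poles of (4) and (5).

Take the chiral limit with $\phi=\sigma'=0$ and constant, non-commuting fields $r_\mu=-l_\mu=a_\mu$. In first order such a background is a familiar probe of $g_A$ [18]. It has

$$
D_\mu=\partial_\mu,\qquad F^+_{\mu\nu}=-2i[a_\mu,a_\nu],
$$

and all operators omitted from (5) vanish or are $O(a^3)$. It suffices to take $p=(E,\mathbf 0)$ and $a_\mu$ either purely temporal or purely spatial.

Write $K=K_0+V$ and $V=K_1+K_2+\dots$ in powers of $a$. Following Feshbach's method [19], separate the pole,

$$
K_0^{-1}=\frac{\psi\bar\psi}{E-M}+R(E),
$$

where $\psi$ carries the four spin-isospin states. The equation $KB=0$ gives $(1+RV)B=\psi b$ with $(E-M)b=-\bar\psi VB$. Thus

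$$
\left[E-M+\bar\psi V(1+RV)^{-1}\psi\right]b=0 .
$$

Rotations, parity and isospin imply $\bar\psi K_1(E)\psi=-g(E)\,\boldsymbol\sigma\cdot\mathbf a$. Solving to second order, we find $g_A=g(M)$ and the energy matrix

$$
E=M+g_A\,\boldsymbol\sigma\cdot\mathbf a-w,\qquad
w=\bar\psi(K_2-K_1RK_1)\psi\big|_{E=M}-g_Ag'(M)(\boldsymbol\sigma\cdot\mathbf a)^2 . \tag{6}
$$

The same symmetries allow only

$$
w=w_0a_0^2+w_1\mathbf a^2+w_2\Omega,\qquad \Omega=i\boldsymbol\sigma\cdot(\mathbf a\times\mathbf a)=(\boldsymbol\sigma\cdot\mathbf a)^2-\mathbf a^2 .
$$

The eigenvalues for the backgrounds $a_0\propto\tau_3$, $a^i\propto\delta^{i3}\tau_3$ and $a^i\propto\tau^i$ determine all three coefficients.

Now apply (6) to the local Lagrangian (5). With $P_\pm=(1\pm\gamma^0)/2$ it has $R=-P_-/2M$ and $g'=0$, so that

$$
w=\left(4c_2+4c_3-\frac{g_A^2}{2M}\right)a_0^2-4c_3\,\mathbf a^2+\left(2c_4-\frac{c_6}{2M}\right)\Omega .
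$$

The other fields are needed only in first order, where their effect is $\bar\psi\,\delta K\,\psi$. Constant scalar fields shift the mass by $g_\sigma\sigma'+g_S\tilde\chi_+/4B_0$, which defines $g_\sigma$ and $g_S$. A magnetic field defines the moments $\mu_p$ and $\mu_n$. Restoring $\sigma'$ by (3), we obtain

$$
\boxed{\begin{gathered}
c_1=-\frac{g_\sigma}{16m},\qquad c_2=\frac{w_0+w_1}4+\frac{g_A^2}{8M},\qquad c_3=-\frac{w_1}4+2\eta c_1,\\
c_4=\frac{w_2}2+\frac{c_6}{4M},\qquad c_5=-\frac{g_S}{4B_0},\qquad c_6=\mu_p-\mu_n-1,\qquad c_7=\mu_n .
\end{gathered}}\tag{7}
$$

Apart from the magnetic moments, only the bound state equation at rest is required.

As a check, let $R$ contain a $\Delta$ isobar. Its spin and isospin sums give $(2\delta_{ij}-i\epsilon_{ijk}\sigma_k)(2\delta_{ab}-i\epsilon_{abc}\tau_c)$, so its contribution to $w$ is proportional to $4\mathbf a^2+\Omega$. Equation (7) then yields the known isobar pattern $c_2=-c_3=2c_4$ [4].

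## 4 Low Energy Constants of the Local Model

We turn to the model of [7], with an elementary scalar diquark of mass $M_D$, a constant $H=\tilde G$ and $M<m+M_D$. Pauli-Villars subtractions on the diquark line preserve property 1:

$$
\Delta(k)=\sum_j\frac{C_j}{k^2-M_j^2},\qquad C_0=1,\quad M_0=M_D,\quad\sum_jC_j=0 .
$$

Their number and masses are left open. After rescaling $B$ by $Z^{1/2}$, the kernel is

$$
K=-\frac Z{\tilde G}+\int_kS,\qquad \int_k\equiv-iZN_c\int\!\frac{d^4k}{(2\pi)^4}\Delta(p-k).
$$

For a Feynman parameter $x$ put $\bar x=1-x$, $z=xE$, $y=m+z$ and

$$
\begin{gathered}
W_j=xM_j^2+\bar xm^2-x\bar xE^2,\qquad J_0=-\sum_jC_j\ln W_j,\\
J_n=(n-1)!\sum_j\frac{C_j}{W_j^n},\qquad \langle h\rangle_n=\frac{ZN_c}{16\pi^2}\int_0^1\!dx\,h\,J_n .
\end{gathered}
$$

For a polynomial $h(k)$ of degree $n\le3$, the shift $k\to k+xp$ gives

$$
\int_k\frac{h(k)}{(k^2-m^2)^n}=\frac{(-1)^{n+1}}{(n-1)!}\left[\langle\bar x^{n-1}h\rangle_{n-1}-\tfrac14\langle\bar x^{n-1}\Box_kh\rangle_{n-2}\right]_{k=xp}, \tag{8}
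$$

where the last term is absent for $n=1$. In particular $K_0=\kappa(\hat p)$ with $\kappa(E)=\langle y\rangle_0-Z/\tilde G$. The conditions $\kappa(M)=0$ and $\kappa'(M)=1$ fix $M$ and $Z$.

Five moments, taken at $E=M$, will be needed:

$$
\delta=2\langle\bar x\rangle_0,\quad \zeta=\langle x\rangle_0,\quad X=\langle\bar x^2z\rangle_1,\quad Y=m\langle\bar x^2\rangle_1,\quad\lambda=\kappa''(M). \tag{9}
$$

The others are reduced by means of

$$
\partial_EJ_n=2\bar xzJ_{n+1},\qquad \partial_x(x^nJ_n)=(m^2-z^2)x^{n-1}J_{n+1}.
$$

Partial integration gives, for any polynomial $h(x)$ with $h(1)=0$,

$$
\langle\bar x(m^2-z^2)\rangle_1=\langle x-\bar x\rangle_0,\qquad\langle h\,(m^2-z^2)\rangle_2=-\langle x\,\partial_xh\rangle_1 . \tag{10}
$$

Since $y^2=2zy+(m^2-z^2)=2my-(m^2-z^2)$, we have

$$
\kappa'(E)=\langle x\rangle_0+2\langle\bar xzy\rangle_1=\langle\bar xy^2\rangle_1+\langle\bar x\rangle_0 . \tag{11}
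$$

From (10), (11) and the derivative of (11) it follows that on shell

$$
\begin{aligned}
2M\langle x\bar xy\rangle_1&=1-\zeta,& 2m\langle\bar xy\rangle_1&=1-\delta+\zeta,\\
\langle\bar x^2y(m^2-z^2)\rangle_2&=\frac{1-\zeta}M-X,\qquad&\langle\bar x^2y^3\rangle_2&=\lambda-3X .
\end{aligned}\tag{12}
$$

Next we expand $S=(\hat k-m+\hat a\gamma_5)^{-1}$. The first- and second-order terms are $-h_1/(k^2-m^2)^2$ and $h_2/(k^2-m^2)^3$, where

$$
\begin{aligned}
h_1&=(\hat k+m)\hat a\gamma_5(\hat k+m),&\Box h_1&=4\hat a\gamma_5,\\
h_2&=(\hat k+m)\hat a(\hat k-m)\hat a(\hat k+m),\quad&
\Box h_2&=-4\left[\{\hat a^2,\hat k+m\}+\gamma^\nu\hat k\gamma^\mu a_\mu a_\nu+2m\,a_\mu a^\mu\right].
\end{aligned}
$$

Equation (8) and $\kappa(-M)=-2M\zeta$ give

$$
\begin{gathered}
K_1=\langle\bar xh_1\rangle_1-\langle\bar x\rangle_0\hat a\gamma_5,\qquad
K_2=\tfrac12\langle\bar x^2h_2\rangle_2-\tfrac18\langle\bar x^2\Box h_2\rangle_1,\\
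R(M)=-\frac\lambda2P_+-\frac{P_-}{2M\zeta}.
\end{gathered}\tag{13}
$$

For a spatial field, $K_1$ commutes with $\gamma^0$, and $g(E)=\langle\bar xy^2\rangle_1-\langle\bar x\rangle_0=\kappa'-2\langle\bar x\rangle_0$. Hence

$$
g_A=1-\delta,\qquad g'(M)=\lambda-4X. \tag{14}
$$

Using $\hat a^2=-(\mathbf a^2+\Omega)$ and $\gamma^j\gamma^ia^ia^j=-(\mathbf a^2-\Omega)$, we find

$$
\begin{aligned}
\bar\psi K_2\psi&=\tfrac12\left[(\lambda-3X)(\mathbf a^2+\Omega)-(X+4Y)\mathbf a^2-(3X+2Y)\Omega\right],\\
\bar\psi K_1RK_1\psi&=-\tfrac12\lambda g_A^2(\mathbf a^2+\Omega).
\end{aligned}
$$

For a temporal field, $K_1=(\zeta-\delta)a_0\gamma^0\gamma_5$ connects $P_+$ with $P_-$, and

$$
\bar\psi K_2\psi=\left[2X+2Y-\frac{1-\zeta}{2M}\right]a_0^2,\qquad
\bar\psi K_1RK_1\psi=\frac{(\zeta-\delta)^2}{2M\zeta}a_0^2 .
$$

Substitution in (6) yields

$$
\begin{aligned}
w_0&=2X+2Y-\frac{1-2\delta+\delta^2/\zeta}{2M},\\
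w_1&=\tfrac12\delta^2\lambda+(4g_A-2)X-2Y,\\
w_2&=\tfrac12\delta^2\lambda+(4g_A-3)X-Y .
\end{aligned}
$$

The scalar charges follow from (12):

$$
g_\sigma=g_S=-\partial_m\kappa=2m\langle\bar xy\rangle_1-\langle1\rangle_0=\tfrac12(3g_A-1).
$$

The same relation is known for a single $s$-wave quark in bag models.

The magnetic moments are standard one-loop integrals [8, 20]. To first order in the photon momentum $q$, the numerator on the quark line is $(y+\bar x\hat q/2)\gamma^\mu(y-\bar x\hat q/2)$. The quark and diquark vertices per unit charge are

$$
\gamma^\mu+\langle\bar x^2y\rangle_1\,i\sigma^{\mu\nu}q_\nu,\qquad \zeta\gamma^\mu+\langle x\bar xy\rangle_1(p+p')^\mu .
$$

Their Pauli moments are $2M(X+Y)$ and $\zeta-1$, and the diquark has charge $\frac13$.

Collecting these results in (7), we arrive at the complete second-order Lagrangian:

$$
\boxed{\begin{aligned}
c_1&=\frac{1-3g_A}{32m},\qquad\qquad c_5=\frac{1-3g_A}{8B_0},\\
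c_2&=g_AX+\frac{(1-g_A)^2}8\left[\lambda-\frac{1-\zeta}{M\zeta}\right],\\
c_3&=\frac{X+Y}2-g_AX-\frac{(1-g_A)^2}8\lambda+2\eta c_1,\\
c_4&=(2g_A-1)X+\frac{(1-g_A)^2}4\lambda,\\
c_6&=2M(X+Y),\qquad c_7=-\frac{c_6+1-\zeta}3=-\frac{M(g_A+\zeta)}{3m}.
\end{aligned}}\tag{15}
$$

The last line shows that $\zeta=\mu_p+2\mu_n$. All loop integrals can therefore be eliminated from $c_2+c_3$:

$$
c_2+c_3-2\eta c_1=\frac{\mu_p-\mu_n-1}{4M}+\frac{(1-g_A)^2}{8M}\left(1-\frac1{\mu_p+2\mu_n}\right). \tag{16}
$$

This sum rule ties isoscalar pion scattering to the magnetic moments. Like the formulas for $c_1$ and $c_5$, it holds for every diquark mass and every set of regulators.

No new loop calculation is needed for the local model of [8, 9], whose baryon source is $(\cos\theta\,\mathcal D+\sin\theta\,\vec\tau\cdot\vec{\mathcal D}_\mu\gamma^\mu\gamma_5)Q$. A minimally coupled axial-vector diquark of mass $M_A$ propagates freely in our background. With $L=\hat p-m+\hat a\gamma_5$, its momentum obeys $\hat p-\hat k=L-S^{-1}(k)$. Its loop is therefore

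$$
\Pi_A=\sum_i\tau^i\gamma_5\left[\gamma^\mu\Pi\gamma_\mu-\frac{L\Pi L-L\int_k1}{M_A^2}\right]\gamma_5\tau^i,\qquad\Pi=\int_kS\,\Big|_{M_D\to M_A}.
$$

This identity is applied to each regulator mass, with $\sum C_j=\sum C_j/M_j^2=0$. Together with (13), it reduces $g_A$ and $w_0,w_1,w_2$ to Dirac algebra for any $\theta$.

## 5 Goldberger-Treiman Relation and Scattering Amplitude to All Orders

In the scalar model the momentum expansion can be avoided altogether. From now on $m$, $M$ and the moments (9) refer to the actual value of $m_0$.

We undo the chiral rotation of the quark and absorb it in the baryon field. For $\sigma'=0$ this gives

$$
K=-\frac Z{\tilde G}e^{i\gamma_5\phi}+\int_k\left(i\hat\partial-me^{-i\gamma_5\phi}\right)^{-1}.
$$

In terms of free propagators $S$, the one- and two-pion vertices are

$$
-i\phi\left[\frac Z{\tilde G}\gamma_5+m\!\int_k\!S\gamma_5S\right],\qquad
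\frac{\phi^2}2\left[\frac Z{\tilde G}-m\!\int_k\!SS\right]-m^2\!\int_k\!S\gamma_5\phi\,S\gamma_5\phi\,S, \tag{17}
$$

where $Z/\tilde G=m\langle1\rangle_0+M\zeta$ by the mass equation.

Consider $\pi^a(q)N(p)\to\pi^b(q')N(p')$ with $t=(q-q')^2$. Between the nucleon spinors, the direct graphs are functions of the single matrix $\omega=\hat p+\hat q$. Indeed, an outer factor $\hat q$ or $\hat q'$ equals $\varepsilon=\omega-M$.

Let $[h;d]_n$ denote $\langle h\rangle_n$ with $W_j\to W_j-d$, integrated over further Feynman parameters. For $n=1$ the range is $0\le\tau\le1$. For $n=2$ it is the simplex $\tau+\tau_1+\tau_2=1$, of area $\frac12$. We abbreviate $\bar\tau=1-\tau$ and

$$
d_s=x\bar x\tau(\omega^2-M^2)+\bar x^2\tau\bar\tau m_\pi^2,\qquad d_t=\bar x^2\tau\bar\tau t,\qquad
\rho=\varepsilon(m-x\omega)-\bar x\bar\tau m_\pi^2 .
$$

With $r=k+q$, the one-pion numerator is

$$
(\hat r+m)\gamma_5(\hat k+m)=\left[m^2-r^2+(\hat r+m)\hat q\right]\gamma_5 .
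$$

The term $m^2-r^2$ cancels the part $m\langle1\rangle_0$ of $Z/\tilde G$. In the remainder, the Feynman shift replaces $r$ by $x(p+q)+\bar x\bar\tau q$. On the incoming spinor the vertex becomes $-i\phi\gamma_5v(\omega)$, with

$$
v(\omega)=M\zeta+m\,[\bar x\rho;\,d_s]_1 . \tag{18}
$$

If the outgoing nucleon is also on shell, then $\omega=-M$, and $g_{\pi N}=-v(-M)/f_*$. Using (2), we obtain

$$
\boxed{F_\pi g_{\pi N}=\frac{m\left[\bar x\left(2My+\tfrac12\bar xm_\pi^2\right);\ \bar x^2\tau\bar\tau m_\pi^2\right]_1-M\zeta}{1+m_\pi^2\,I'(m_\pi^2)/I(m_\pi^2)}}\tag{19}
$$

For $m_\pi=0$ the right side is $Mg_A$ by (12), which is the result of [7]. The need to evaluate the coupling at the pion pole for $m_\pi\ne0$ was stressed by Ishii [11], who analysed the deviation for the off-shell coupling.

Writing the expansion of (19) as $M(g_A-2d_{18}m_\pi^2+\dots)$, we read off the third-order constant

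$$
d_{18}=\frac{g_AI'(0)}{2I(0)}-\frac Y{4M}-\frac m6\langle\bar x^3y\rangle_2 . \tag{20}
$$

The direct scattering amplitude has three parts. First, two vertices (18) joined by the full baryon propagator give $v(\omega)^2/\kappa(-\omega)$.

Second, the $\phi^2$ term contains the scalar form factor $\mathcal S=-\int_kSS$. With $k'=r-q'$, its numerator is $k^2-m^2+(2m+\hat q-\hat q')(\hat k+m)$, so that

$$
\mathcal S(t)=\left[\bar x\left(2my-\tfrac12\bar xt\right);\,d_t\right]_1-\langle1\rangle_0 .
$$

Each isospin ordering receives $\frac12(Z/\tilde G+m\mathcal S)$.

Third, the numerator of the box graph is

$$
(\hat k'+m)(m-\hat r)(\hat k+m)=(m^2-r^2)(\hat k+m-\hat q')+\hat q'(m-\hat r)\hat q . \tag{21}
$$

The first term contributes $-m^2[\bar x(y-\varepsilon);d_t]_1$. In the second, the shift $r\to x(p+q)+\bar x(\tau_1q+\tau_2q')$ produces the numerator $\varepsilon\rho$.

The three parts add up to

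$$
\boxed{\mathcal F(\omega,t)=\frac{v(\omega)^2}{\kappa(-\omega)}+\frac{M\zeta}2+m\left[\bar x\left(m\varepsilon-\tfrac14\bar xt\right);d_t\right]_1-m^2\varepsilon\left[\bar x^2\rho;\,d_s+\bar x^2\tau_1\tau_2t\right]_2}\tag{22}
$$

It remains to include $\sigma'$ exchange. The Cartesian scalar field is $\sigma'-m\vec\phi^{\,2}/2+\dots$, and its inverse propagator is $4N_c[(t-4m^2)I(t)-m_\pi^2I(m_\pi^2)]$ [17]. The trace of (21) gives its coupling to two Cartesian pions,

$$
-16N_cm\,[I(t)-q\cdot q'\,I_3(t)].
$$

Here $I_3$ is defined like $I$, with the three propagators of momenta $k,r,k'$. The two-pion matrix element of $\sigma'$ is thus $\delta^{ab}\varsigma(t)/f_*^2$, where

$$
\varsigma(t)=m\,\frac{tI(t)-m_\pi^2I(m_\pi^2)-4m^2\,q\cdot q'\,I_3(t)}{(t-4m^2)I(t)-m_\pi^2I(m_\pi^2)} .
$$

At low momenta this becomes $(\eta\,q\cdot q'-m_\pi^2)/4m$, in agreement with (3). The complete amplitude reads

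$$
T^{ba}=\frac1{f_*^2}\,\bar\psi(p')\left[\tau^b\tau^a\mathcal F(\hat p+\hat q,t)+\tau^a\tau^b\mathcal F(\hat p-\hat q',t)-\delta^{ab}\mathcal S(t)\varsigma(t)\right]\psi(p). \tag{23}
$$

Since no background field was used here, (22) provides an independent test of (15). With $y_-=m-z$, the Taylor expansions are

$$
\begin{aligned}
v&=M\zeta+\varepsilon m\langle\bar xy_-\rangle_1+\varepsilon^2m\left(\langle\bar x^2zy_-\rangle_2-\langle x\bar x\rangle_1\right)-\tfrac12m_\pi^2Y+\dots,\\
\kappa(-\omega)&=-2M\zeta-\varepsilon\left(\langle\bar xy_-^2\rangle_1+\langle\bar x\rangle_0\right)+\tfrac12\varepsilon^2\left(\langle\bar x^2y_-^3\rangle_2-3X\right)+\dots
\end{aligned}
$$

We insert them in (22) and use (10)–(12), with $h=\bar x^2(z+5m)$. The constant term cancels, and

$$
\mathcal F=\frac\varepsilon4+\frac Y2\,q\cdot q'+\left[\frac X2-\frac{1-2\delta+\delta^2/\zeta}{8M}\right]\varepsilon^2+\dots
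$$

The first term is the Weinberg-Tomozawa amplitude. For the other two coefficients, the tree graphs of (5) without $\sigma'$ exchange give $c_3-2\eta c_1+c_4/2$ and $c_2-c_4/2-g_A^2/8M$. Both agree with (15).

## 6 Numerical Discussion

We take one regulator, $M_1=\Lambda$, and the parameters of [8]:

$$
m=0.39\ {\rm GeV},\quad M_D=0.60\ {\rm GeV},\quad\Lambda=0.63\ {\rm GeV},\quad M=0.94\ {\rm GeV}.
$$

The difference between these masses and their chiral limits is neglected. All moments reduce to rational functions, logarithms and the integral

$$
\int_0^1\frac{dx}{W_j}=\frac{\vartheta_j}{mM_j\sin\vartheta_j},\qquad\cos\vartheta_j=\frac{m^2+M_j^2-M^2}{2mM_j}.
$$

Evaluation by hand gives $\delta=0.132$ and $\zeta=0.068$, together with $X=0.333$, $Y=0.372$ and $\lambda=23.6$ in GeV$^{-1}$.

| | $g_A$ | $c_1$ | $c_2$ | $c_3$ | $c_4$ | $B_0c_5$ | $c_6$ | $c_7$ |
|---|---|---|---|---|---|---|---|---|
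| model | 0.87 | −0.13 | 0.31 | $0.01-0.26\eta$ | 0.35 | −0.20 | 1.33 | −0.75 |
| empirical | 1.27 | −0.74 | 1.81 | −3.61 | 2.17 | – | 3.71 | −1.91 |

*Table 1: Couplings of the scalar diquark model. The constants $c_1,\dots,c_4$ are in GeV$^{-1}$, and their empirical values are the next-to-leading order ones of [3].*

The values $g_A=0.87$, $\mu_p=1.57$ and $\mu_n=-0.75$ reproduce those of [8]. The two-pion couplings $c_2$ and $c_4$ have the empirical signs but are about six times too small.

A different choice of masses or cutoff cannot bring the model into agreement with the data. For any single regulator $\Lambda>M_D$, all $J_n$ are positive. Then $1-g_A=2\langle\bar x\rangle_0$ and $1+g_A=2\langle\bar xy^2\rangle_1$ imply

$$
|g_A|<1 .
$$

This excludes, for such regulators, the sharp-cutoff value $1.07$ of [7], which was already questioned in [8]. Moreover $Y>0$, so for $g_A\ge\frac13$ and $\eta\le2$ Eq. (15) gives

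$$
2c_3+c_4=Y+4\eta c_1>-\frac1{2m}. \tag{24}
$$

If the diquark is stable, then $M<m+M_D\le3m$. The right side of (24) therefore exceeds $-3/(2M)\approx-1.6$ GeV$^{-1}$, whereas the empirical value is about $-5$ GeV$^{-1}$.

A $\Delta$ pole in $R$ contributes to $2c_3+c_4$ with the required negative sign. It cannot be formed from a quark and an isoscalar diquark.

## 7 Summary

We have extended path integral hadronization to the complete second-order pion-nucleon Lagrangian. Equations (6) and (7) give its seven couplings for any covariant quark-diquark kernel with an isolated nucleon pole. For the local scalar model we have found the closed expressions (15), the sum rule (16) and the bound (24). For the same model, (19) and (23) give the pion-nucleon coupling and scattering amplitude without any expansion in momenta or in the pion mass.

Pion loops are not included. The local model does not confine, so (23) should be compared with phenomenology only below its quark-diquark threshold. We have not evaluated (7) for a quark exchange kernel with axial-vector diquarks. That requires a numerical solution of the Faddeev equation at rest and would test whether such kernels supply the strength missing in Table 1.

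## References

1. J. Gasser, M. E. Sainio and A. Švarc, Nucl. Phys. **B307**, 779 (1988).
2. N. Fettes, U.-G. Meißner, M. Mojžiš and S. Steininger, Ann. Phys. **283**, 273 (2000).
3. M. Hoferichter, J. Ruiz de Elvira, B. Kubis and U.-G. Meißner, Phys. Rev. Lett. **115**, 192301 (2015).
4. V. Bernard, N. Kaiser and U.-G. Meißner, Nucl. Phys. **A615**, 483 (1997).
5. R. T. Cahill, Aust. J. Phys. **42**, 171 (1989).
6. H. Reinhardt, Phys. Lett. **B244**, 316 (1990).
7. D. Ebert and Th. Jurke, hep-ph/9710390; Phys. Rev. **D58**, 034001 (1998).
8. L. J. Abu-Raddad, A. Hosaka, D. Ebert and H. Toki, Phys. Rev. **C66**, 025206 (2002).
9. K. Nagata, A. Hosaka and L. J. Abu-Raddad, hep-ph/0408312.
10. B. Gao and M. Harada, arXiv:2607.25178.
11. N. Ishii, Nucl. Phys. **A689**, 793 (2001).
12. G. Eichmann and C. S. Fischer, Eur. Phys. J. **A48**, 9 (2012).
13. C. Chen, C. S. Fischer, C. D. Roberts and J. Segovia, Phys. Rev. **D105**, 094022 (2022).
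14. V. E. Lyubovitskij, Th. Gutsche, A. Faessler and R. Vinh Mau, hep-ph/0109213, and references therein.
15. P. Bicudo et al., nucl-th/0106071.
16. D. Ebert, H. Reinhardt and M. K. Volkov, Prog. Part. Nucl. Phys. **33**, 1 (1994).
17. S. P. Klevansky, Rev. Mod. Phys. **64**, 649 (1992).
18. V. M. Belyaev and Ya. I. Kogan, Phys. Lett. **B136**, 273 (1984).
19. H. Feshbach, Ann. Phys. **5**, 357 (1958).
20. S. J. Brodsky and S. D. Drell, Phys. Rev. **D22**, 2236 (1980).
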